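\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Dbar}{\overline{\Delta}}
\newcommand{\Lbar}{\overline{\Lambda}}
\newcommand{\Fbar}{\overline{F}}
\newcommand{\pibar}{\overline{\pi}}
\newcommand{\mbar}{\overline{m}}
\newcommand{\dbar}{\overline{d}}
\newcommand{\mum}{\mu_{M}}
\newcommand{\mud}{\mu_{\Delta}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\begin{center}
{\Large\bf A Short Proof of Devroye Inequality for\\[1mm]
Non-Uniformly Hyperbolic Dynamical Systems}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the Devroye inequality of Chazottes, Collet and
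Schmitt. This inequality bounds the variance of $K(x,f(x),\ldots,f^{n-1}(x))$,
for $K$ separately H\"older continuous, when $f$ is modelled by a Young tower
with exponential tails. We replace the observable, once and for all, by a
function with bounded differences of the first $n$ symbols of the orbit in the
tower. After that, only total variation distances have to be estimated. The
proof uses no spectral theory and no regularity estimate for conditional
expectations. It also covers periodic towers, under an ergodicity condition
which is necessary.
\end{abstract}

\section{Introduction}

This note concerns the variance of non-additive observables in the class of
non-uniformly hyperbolic systems defined by L.-S. Young \cite{Y1}. Lozi maps,
dispersing billiards and H\'enon-like maps are the standard examples.
Chazottes, Collet and Schmitt \cite{CCS} proved that the variance of a
separately H\"older function of an orbit segment is at most a constant times
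the sum of its squared H\"older constants, whatever the length of the segment.
They named the inequality after its analogue for independent variables
\cite{D}, and gave statistical applications in \cite{CCS2}.

Their proof follows the scheme of \cite{CMS} for expanding maps. The observable
is transported to the quotient tower and cut into pieces. The H\"older norms of
conditional averages of these pieces are then estimated, so that Young's
spectral gap can be applied to them. The shortest earlier proof we know is that
of Chazottes and Gou\"ezel \cite[Sects.~2 and 3]{CG}, who obtain the stronger
exponential inequality. It still needs the H\"older norms of the conditional
averages and the spectral gap on a weighted space, and it treats the stable
direction by a further approximation and a passage to the limit. For slower
tails, see \cite{CG,GM}, which use renewal sequences of operators, and
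\cite{KL}, which uses loss of memory for non-uniformly expanding maps.

We obtain the variance inequality without these steps. Two orbits are
exponentially close at time $j$ if their symbols in the tower agree on a long
interval around $j$. Hence, up to two boundary terms, the observable is
Lipschitz for a weighted \emph{Hamming} distance between words of length $n$,
and so it extends to all words, admissible or not. This disposes of the
H\"older regularity and of both the stable and unstable directions at once.
We may then freeze symbols at will, and we only need the sup norms of the
resulting pieces. The one mixing property required is loss of memory in total
variation, which we prove directly. From \cite{Y1} we take only the
construction of the tower, of its reference measure and of its invariant
measure.

The tools are classical; the simplification comes from the reduction to the
Hamming distance. The extension formula is McShane's \cite{McS}. Approximation
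by an infimum over symbolic windows already appears in \cite{CCS}, and related
convolution bounds on the influence of one symbol appear in
\cite[Sect.~2.2]{CG} and, for finitary codings, in \cite{CGT}.
Lemma~\ref{martingale} is a version of the martingale argument of Rio
\cite{Rio} (see also \cite{KR,DG}), and is close to the variance bound of
\cite{CCKR}. Estimates like Lemma~\ref{memory} go back to \cite{Y2}. Our proof
of it combines the subtraction of a constant from a log-Lipschitz density
\cite{Z,KKM} with a weight, as in Harris' theorem \cite{HM}.

\bigskip

{\em Outline of the paper}. Sect.~\ref{setup} lists the assumptions and
Sect.~\ref{main} states the inequality. Sect.~\ref{towers} introduces the
towers and proves one lemma about each. The inequality is proved in
Sect.~\ref{proof}.

\section{The class of dynamical systems}\label{setup}

Let $M$ be a compact Riemannian manifold with distance $d$, and let $f:M\to M$
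satisfy the assumptions of \cite{Y1} with exponential tails, as in
\cite[Sect.~2]{CCS}. We write out those that we use directly. The assumptions
of bounded distortion and absolute continuity enter only through the facts
(Y1) and (Y2) of Sect.~\ref{quotient}.

\bigskip

{\bf Product structure}. There is a set $\Lambda\subset M$ each of whose points
$x$ lies on a stable disk $\gamma^s(x)$ and an unstable disk $\gamma^u(x)$. For
$x,x'\in\Lambda$, the set $\gamma^s(x)\cap\gamma^u(x')$ is a single point of
$\Lambda$.

\bigskip

{\bf Return times}. Up to a set which is Lebesgue negligible in unstable disks,
$\Lambda$ is a finite or countable disjoint union of sets $\Lambda_i$, each a
union of sets $\gamma^s(x)\cap\Lambda$. For some integer $R_i\geq1$, the map
$f^{R_i}$ sends $\Lambda_i$ into $\Lambda$, stable disks going into stable
disks and the image crossing $\Lambda$ completely in the unstable direction.
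Put $R=R_i$ on $\Lambda_i$. On some unstable disk, the Lebesgue measure of
$\{R\geq t\}$ decays exponentially in $t$. We write
\[
p=\gcd\{R_i\}.
\]

{\bf Separation and contraction}. There is a separation time
$s_0(x,x')\in[0,\infty]$, depending only on the stable disks of
$x,x'\in\Lambda$, with
\begin{equation}\label{sep}
s_0(x,x')\geq R_i+s_0(f^{R_i}x,f^{R_i}x')\qquad\text{for }x,x'\in\Lambda_i .
\end{equation}
There are $C>0$ and $\alpha\in(0,1)$ such that, for $x,x'\in\Lambda$ and
$t\geq 0$,
\begin{equation}\label{contr}
d(f^tx,f^tx')\leq
\begin{cases}
C\alpha^t&\text{if }x'\in\gamma^s(x),\\
C\alpha^{s_0(x,x')-t}&\text{if }x'\in\gamma^u(x)\text{ and }t<s_0(x,x').
\end{cases}
\end{equation}

{\bf Invariant measure}. We denote by $\mum$ the Sinai--Ruelle--Bowen measure
constructed in \cite{Y1}.

\section{Devroye inequality}\label{main}

Let $0<\eta\leq1$. A function $K:M^n\to\R$ is {\bf separately $\eta$-H\"older}
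with constants $L_0,\ldots,L_{n-1}$ if moving its $j$-th argument alone, from
$x_j$ to $x_j'$, changes its value by at most $L_j\,d(x_j,x_j')^\eta$.

\begin{theorem}\label{Main}
Let $(M,f,\mum)$ be as above. Assume that $p=1$ or, more generally, that
$(f^p,\mum)$ is ergodic. For each $\eta\in(0,1]$ there is $D>0$ such that, for
all $n\geq1$ and all separately $\eta$-H\"older $K:M^n\to\R$,
\begin{equation}\label{devroye}
\var_{\mum}\big(K(x,fx,\ldots,f^{n-1}x)\big)\leq D\sum_{j=0}^{n-1}L_j^2 .
\end{equation}
\end{theorem}

This is Theorem 3.1 of \cite{CCS}. The condition $p=1$ is implicit there, since
the spectral gap \cite[Lemma~4.2]{CCS} fails otherwise. Our hypothesis cannot
be weakened. Indeed, for H\"older $g$, inequality \eqref{devroye} shows that
$\frac1n\sum_{j<n}g\circ f^{pj}$ has variance $O(1/n)$. Such $g$ are dense in
$L^2(\mum)$, so $f^p$ is ergodic.

\section{Preliminaries on towers}\label{towers}

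We discard a null set so that all forward orbits below are defined.

\subsection{The tower and its symbols}

Let $\Delta=\{(x,q):x\in\Lambda,\ 0\leq q<R(x)\}$. The tower map $F$ sends
$(x,q)$ to $(x,q+1)$ if $q+1<R(x)$, and to $(f^{R(x)}x,0)$ otherwise. The map
$\pi(x,q)=f^qx$ satisfies $\pi\circ F=f\circ\pi$. We call $q$ the \emph{level},
and we write
\[
r(x,q)=R(x)-q\geq1
\]
for the time until the next visit to level $0$.

The sets $\Lambda_i\times\{q\}$, $0\leq q<R_i$, are the \emph{atoms}. They form
a countable alphabet $A$, and $r$ is constant on each of them. For $y\in\Delta$,
the \emph{symbol} $\omega_k(y)\in A$ is the atom containing $F^ky$. The next
lemma is the usual comparison of two orbits through a third one (compare
\cite[Lemma~4.1]{CCS}).

\begin{lemma}\label{shadow}
If $\omega_k(y)=\omega_k(y')$ for $0\leq k\leq 2u$, then
$d(\pi F^uy,\pi F^uy')\leq 2C\alpha^u$.
\end{lemma}

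\begin{proof}
Write $y=(x,q)$ and $y'=(x',q)$. Up to time $2u$, both orbits run through the
same columns, say those over $\Lambda_{i_0},\ldots,\Lambda_{i_l}$, and
$R_{i_0}+\cdots+R_{i_l}>q+2u$. Iterating \eqref{sep} gives $s_0(x,x')>q+2u$.
The point $z=\gamma^s(x)\cap\gamma^u(x')$ satisfies $s_0(z,x')=s_0(x,x')$. Now
apply \eqref{contr}, with $t=q+u$, to the pairs $(x,z)$ and $(z,x')$.
\end{proof}

\subsection{The quotient tower and its transfer operator}\label{quotient}

Collapsing stable disks turns $\Lambda,\Lambda_i,\Delta,F$ into
$\Lbar,\Lbar_i,\Dbar,\Fbar$. Let $\pibar:\Delta\to\Dbar$ be the projection.
Levels, atoms, symbols and $r$ all pass to the quotient. The map $f^R$ induces
a map $T$ which sends each $\Lbar_i$ bijectively onto $\Lbar$. We write
$x^{(i)}$ for the preimage of $x\in\Lbar$ in $\Lbar_i$.

Put $\beta=\sqrt\alpha$ and $\dbar(x,x')=\beta^{\tau}$, where $\tau\geq0$ is
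the first time at which $T^\tau x$ and $T^\tau x'$ lie in different sets
$\Lbar_i$. Thus $\dbar\leq1$ and
$\dbar(x^{(i)},x'^{(i)})=\beta\,\dbar(x,x')$. Young's construction
\cite[Sects.~2 and 3]{Y1} provides constants $C_0,\varepsilon>0$ with the
following properties.

\begin{itemize}
\item[(Y1)] There is a reference probability $\mbar$ on $\Lbar$ with
$\int Re^{\varepsilon R}\,d\mbar<\infty$. The Jacobian $J\in(0,\infty)$ of $T$
for $\mbar$ satisfies $J(x^{(i)})\leq e^{C_0\dbar(x,x')}J(x'^{(i)})$ for all
$i$ and all $x,x'\in\Lbar$. We copy $\mbar$ onto each level of $\Dbar$ and keep
the same name for the resulting measure.
\item[(Y2)] There is an $F$-invariant probability $\mud$ with
$\pi_*\mud=\mum$ and $\pibar_*\mud=\varphi\,\mbar$. Here $\varphi\leq C_0$, and
$\varphi(x,q)\leq e^{C_0\dbar(x,x')}\varphi(x',q)$ whenever both points lie in
the same atom.
\end{itemize}
These facts are also recalled in \cite[Sect.~4.2]{CCS}, in a stronger form in
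which all iterates before separation are counted, not just the returns. By
(Y1), both $e^{\varepsilon q}$ and $e^{\varepsilon r}$ are $\mbar$-integrable
on $\Dbar$.

\bigskip

{\bf Regular densities}. The transfer operator $\cP$ of $\Fbar$ pushes
densities forward, and does not increase the norm of $L^1(\mbar)$. It is given
by
\[
\cP\psi(x,q)=\psi(x,q-1)\quad(q\geq1),\qquad
\cP\psi(x,0)=\sum_i\frac{\psi(x^{(i)},R_i-1)}{J(x^{(i)})}\,.
\]
Fix $a$ so large that $a':=\beta a+C_0<a$. Call an integrable $\psi\geq0$
\emph{regular} if $\psi(x,q)\leq e^{a\dbar(x,x')}\psi(x',q)$ whenever both
points lie in the same atom. For regular $\psi$, comparing the sums term by
term gives
\begin{equation}\label{gain}
\cP\psi(x,0)\leq e^{a'\dbar(x,x')}\,\cP\psi(x',0)
\qquad\text{for all }x,x'\in\Lbar .
\end{equation}
So regularity is preserved by $\cP$, and it is clearly preserved by restriction
to an atom. Let $\chi$ be the indicator of level $0$, which is a probability
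density. Integrating \eqref{gain} in either variable gives
\begin{equation}\label{harnack}
e^{-a}\int\chi\,\cP\psi\,d\mbar\ \leq\ \cP\psi(x,0)\ \leq\
e^{a}\int\chi\,\cP\psi\,d\mbar .
\end{equation}

Put $b=\max(2e^a,pC_0)$. Let $\cK$ be the set of regular probability densities
which vanish on the levels not divisible by $p$ and satisfy
$\psi(x,q)\leq be^{\varepsilon q}$.

\begin{lemma}\label{memory}
There is $\rho<1$ such that
$\|\cP^t\psi-\cP^t\tilde\psi\|_{L^1(\mbar)}\leq4\rho^t$ for all
$\psi,\tilde\psi\in\cK$ and all $t\geq0$.
\end{lemma}

\begin{proof}
We find $N\geq 1$ and $\xi\in(0,\frac12]$ such that every $\psi\in\cK$
satisfies
\begin{equation}\label{split}
\cP^N\psi=\xi\chi+(1-\xi)\psi^*\qquad\text{with }\psi^*\in\cK .
\end{equation}
This suffices. The term $\xi\chi$ cancels in differences, so iteration bounds
the norm by $2(1-\xi)^{\lfloor t/N\rfloor}\leq4\rho^t$, with
$\rho=(1-\xi)^{1/N}$.

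Choose $\ell\geq1$ with $\int_{\{r>\ell\}}be^{\varepsilon q}\,d\mbar\leq\frac12$.
All large multiples of $p$ are sums of return times. So we can fix a multiple
$N>\ell$ of $p$ such that $e^{\varepsilon N}\geq2$ and every multiple of $p$ in
$[N-\ell,N]$ is such a sum. Let $\psi\in\cK$.

\emph{Lower bound.} For some $k\leq\ell$, the set $\{r=k\}$ has $\psi$-mass at
least $1/(2\ell)$, and this forces $p\mid k$. By \eqref{harnack},
$\cP^k\psi\geq e^{-a}\chi/(2\ell)$. By (Y1), each $\cP^{R_i}\chi$ dominates a
positive multiple of $\chi$, and hence so does $\cP^{N-k}\chi$. There are
finitely many possible $k$, so $\cP^N\psi\geq\kappa\chi$ for some $\kappa>0$
independent of $\psi$.

\emph{Upper bound.} If $q\geq N$, then
$\cP^N\psi(x,q)=\psi(x,q-N)\leq\frac b2e^{\varepsilon q}$. If $q<N$, then
$\cP^N\psi(x,q)=\cP^{N-q}\psi(x,0)\leq e^a\leq\frac b2$ by \eqref{harnack}.

Take $\xi=\min\{\frac12,\kappa(1-a'/a)\}$ and define $\psi^*$ by \eqref{split}.
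It is a probability density carried by the levels divisible by $p$, and
$\psi^*\leq2\cP^N\psi\leq be^{\varepsilon q}$. Above level $0$ it is a multiple
of $\cP^N\psi$, hence regular. On level $0$ it is regular by \eqref{gain},
because $v\mapsto\log(e^v-\xi)$ has slope at most
$\kappa/(\kappa-\xi)\leq a/a'$ on $[\log\kappa,\infty)$.
\end{proof}

\section{Proof of the inequality}\label{proof}

\noindent{\bf Reduction to bounded differences}.
We say that $G:A^n\to\R$ has \emph{differences bounded by $(c_k)$} if changing
its $k$-th letter alone changes its value by at most $c_k$, for $0\leq k<n$.
Fix $K$ and put
\[
\Phi(y)=K(\pi y,\pi Fy,\ldots,\pi F^{n-1}y),\qquad
c_k=C_1\sum_{j=0}^{n-1}\sigma^{|k-j|}L_j\quad(k\in\Z),
\]
where $\sigma=\alpha^\eta$ and
$C_1=\max(\operatorname{diam}M,\,2C/\alpha)^\eta$. Convolution with a summable
sequence is bounded on $\ell^2(\Z)$, so
\begin{equation}\label{cnorm}
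\|c\|_{\ell^2(\Z)}\leq C_1\,\frac{1+\sigma}{1-\sigma}\,
\Big(\sum_jL_j^2\Big)^{1/2}.
\end{equation}

\begin{lemma}\label{hamming}
There is $G:A^n\to\R$, with differences bounded by $(c_k)$, such that
\[
|\Phi(y)-G(\omega_0(y),\ldots,\omega_{n-1}(y))|\leq c_{-1}+c_n
\qquad\text{for all }y\in\Delta .
\]
\end{lemma}

\begin{proof}
Given $y,y'\in\Delta$, let $S$ consist of $-1$, $n$, and the $k\in[0,n-1]$ with
$\omega_k(y)\neq\omega_k(y')$. For $0\leq j<n$, let $u_j$ be the distance from
$j$ to $S$. Then
\[
d(\pi F^jy,\pi F^jy')^\eta\leq C_1\sigma^{u_j}
\leq C_1\sum_{k\in S}\sigma^{|k-j|}.
\]
The first inequality is trivial if $u_j=0$. Otherwise it is
Lemma~\ref{shadow} with $u=u_j-1$, applied to $F^{j-u}y$ and $F^{j-u}y'$.
Multiplying by $L_j$ and summing over $j$, we get
\begin{equation}\label{lip}
|\Phi(y)-\Phi(y')|\leq c_{-1}+c_n+
\sum_{k=0}^{n-1}c_k\one_{\{\omega_k(y)\neq\omega_k(y')\}} .
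\end{equation}
For any word $w\in A^n$, define
\[
G(w)=\inf_{y'\in\Delta}\Big(\Phi(y')+
\sum_{k=0}^{n-1}c_k\one_{\{w_k\neq\omega_k(y')\}}\Big).
\]
This is finite because $\Phi$ is bounded. Each function in the infimum has
differences bounded by $(c_k)$, and hence so does $G$. If $w$ is the word of
$y$, then $G(w)\leq\Phi(y)$ by the choice $y'=y$, and
$G(w)\geq\Phi(y)-c_{-1}-c_n$ by \eqref{lip}.
\end{proof}

\noindent{\bf Martingale bound}.
Let $\omega_0,\ldots,\omega_{n-1}$ be any random variables with values in $A$.
For $k\leq j$, let $\delta_{k,j}$ be the $\ell^1$ distance between the law of
$(\omega_j,\ldots,\omega_{n-1})$ and its conditional law given
$\omega_0,\ldots,\omega_k$. This is a random variable, and $\|\cdot\|_2$
denotes the $L^2$ norm.

\begin{lemma}\label{martingale}
Suppose that $\|\delta_{k,j}\|_2\leq\theta_{j-k}$ for $0\leq k\leq j<n$. If $G$
has differences bounded by $(c_k)$, then
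\[
\var G(\omega_0,\ldots,\omega_{n-1})\leq
\Big(\sum_{t\geq0}\theta_t\Big)^2\ \sum_{k=0}^{n-1}c_k^2 .
\]
\end{lemma}

\begin{proof}
Let $G_k$ be the conditional expectation of $G(\omega_0,\ldots,\omega_{n-1})$
given $\omega_0,\ldots,\omega_k$, and let $G_{-1}$ be its mean. The variance
equals $\sum_{k=0}^{n-1}\|G_k-G_{k-1}\|_2^2$.

Fix $k$, fix values $w_0,\ldots,w_k$ of $\omega_0,\ldots,\omega_k$ having
positive probability, and fix a letter $*\in A$. For $k\leq j\leq n$, put
\[
H_j=G(w_0,\ldots,w_{k-1},\underbrace{*,\ldots,*}_{j-k},
\omega_j,\ldots,\omega_{n-1}).
\]
Then $H_k=H_n+\sum_{j=k}^{n-1}(H_j-H_{j+1})$. The term $H_n$ is constant, while
$H_j-H_{j+1}$ is a function of $(\omega_j,\ldots,\omega_{n-1})$ bounded in
absolute value by $c_j$. Therefore
\[
\big|\E(H_k\mid\omega_0=w_0,\ldots,\omega_k=w_k)-\E H_k\big|
\leq\sum_{j=k}^{n-1}c_j\,\delta_{k,j}(w_0,\ldots,w_k).
\]
On the left, the first term is the value of $G_k$, and the second depends only
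on $w_0,\ldots,w_{k-1}$. Since $G_{k-1}$ is the best $L^2$ approximation of
$G_k$ by a function of $\omega_0,\ldots,\omega_{k-1}$, it follows that
\[
\|G_k-G_{k-1}\|_2\leq\Big\|\sum_{j=k}^{n-1}c_j\delta_{k,j}\Big\|_2
\leq\sum_{j=k}^{n-1}c_j\theta_{j-k}.
\]
Square, sum over $k$, and use the convolution inequality again.
\end{proof}

\noindent{\bf Conclusion}.
The map $F$ raises the level by $1$ modulo $p$. Hence
$\nu=p\,\one_{\{p\mid q\}}\,\mud$ is an $F^p$-invariant probability, and its
density on the quotient, $h=p\,\one_{\{p\mid q\}}\,\varphi$, satisfies
$\cP^ph=h$. By (Y2), $h\in\cK$. Moreover $\pi_*\nu=\mum$. This is clear if
$p=1$. In general it holds because $\pi_*\nu$ is $f^p$-invariant and absolutely
continuous with respect to the $f^p$-ergodic measure $\mum$. So the variance in
\eqref{devroye} is $\var_\nu\Phi$.

Let $y$ have law $\nu$, and write $\omega_k=\omega_k(y)$ and $r_k=r(F^ky)$. We
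claim that
\begin{equation}\label{delta}
\delta_{k,j}\leq4\rho^{\,j-k-r_k}\qquad(0\leq k\leq j<n),
\end{equation}
with $\rho$ from Lemma~\ref{memory}, increased if necessary so that
$\rho^{-2}\leq e^\varepsilon$.

Condition on $\omega_0=w_0,\ldots,\omega_k=w_k$; this determines $r_k$. If
$j<k+r_k$, then \eqref{delta} holds because $\delta_{k,j}\leq2$. Suppose that
$j\geq k+r_k$. The conditional density $\psi$ of $\pibar F^ky$ is proportional
to
\[
\one_{w_k}\,\cP\big(\one_{w_{k-1}}\cdots\,\cP(\one_{w_0}h)\big),
\]
so it is regular and carried by the atom $w_k$. Thus $\cP^{r_k}\psi$ is regular
and carried by level $0$, and it belongs to $\cK$ by \eqref{harnack}. Also
$k+r_k$ is a time at which the orbit is on level $0$, so it is a multiple of
$p$, and $\cP^{k+r_k}h=h$. The word $(\omega_j,\ldots,\omega_{n-1})$ is a
function of $\pibar F^jy$, whence
\[
\delta_{k,j}\leq\|\cP^{j-k}\psi-\cP^jh\|_{L^1(\mbar)}
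=\|\cP^{j-k-r_k}(\cP^{r_k}\psi-h)\|_{L^1(\mbar)} .
\]
Lemma~\ref{memory} now gives \eqref{delta}.

Since $\nu\leq p\mud$ and $\mud$ is invariant, we have for every $k$
\[
\E\,\rho^{-2r_k}\leq pC_0\int e^{\varepsilon r}\,d\mbar=:C_2^2<\infty .
\]
So Lemma~\ref{martingale} applies with $\theta_t=4C_2\rho^t$. Together with
Lemma~\ref{hamming}, it yields
\[
(\var_\nu\Phi)^{1/2}\leq
\big(\var G(\omega_0,\ldots,\omega_{n-1})\big)^{1/2}+c_{-1}+c_n
\leq\Big(\frac{4C_2}{1-\rho}+2\Big)\|c\|_{\ell^2(\Z)} .
\]
By \eqref{cnorm}, Theorem~\ref{Main} holds with
\[
D=\Big(\frac{4C_2}{1-\rho}+2\Big)^2\,C_1^2\,
\Big(\frac{1+\sigma}{1-\sigma}\Big)^2,
\]
which depends neither on $n$ nor on $K$.\hfill$\blacksquare$

\end{document}
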